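\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\exc}{exc}

\title{Separation choosability and linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Casselgren and Eriksson asked whether the separation choosability and the adaptable choosability of a linear $r$-uniform hypergraph must grow with its average degree $d$, as they do for graphs. We settle both questions. Adaptable choosability is always $\Omega(\log d)$, and so is separation choosability if the hypergraph is $r$-partite. In general, however, separation choosability need not grow: for every $r\ge3$ there are examples of arbitrarily large minimum degree in which it is at most $22$. If the maximum degree is required to be $O(d)$, then growth is guaranteed precisely when $r\le4$.
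\end{abstract}

\section{Introduction}\label{sec:intro}

List colouring, which goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}, can be obstructed by density alone. This paper asks whether that remains true in hypergraphs when adjacent vertices must have almost disjoint lists.

Let $H$ be an $r$-uniform hypergraph, or {\em $r$-graph}. Two vertices are {\em adjacent} if some edge contains both, and $H$ is {\em linear} if no two vertices lie together in more than one edge. A {\em $k$-list-assignment} $L$ gives every vertex a set of $k$ colours. An {\em $L$-colouring} picks a colour from every list, and it is {\em proper} if no edge is monochromatic. The {\em choosability} $\ch(H)$ is the least $k$ for which every $k$-list-assignment admits a proper colouring.

We consider two relaxations. A list-assignment has {\em maximum separation} if the lists of adjacent vertices share at most one colour. Restricting to such assignments defines the {\em separation choosability} $\ch_{\sep}(H)$, see~\cite{KTV98,FKK14}. The {\em adaptable choosability} $\ch_a(H)$, see~\cite{KoZh08}, is the least $k$ such that, for every $k$-list-assignment $L$ and every labelling $\ell$ of the edges by colours, there is an $L$-colouring in which no edge $e$ has all its vertices coloured $\ell(e)$. One has $\ch_{\sep}(H)\le\ch_a(H)\le\ch(H)$.

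We begin by recalling the situation for graphs. Alon~\cite{Alo00} proved that choosability is at least logarithmic in the minimum degree. This was later extended to the two smaller parameters.

\begin{theorem}[Esperet, Kang and Thomass\'e~\cite{EKT19}]\label{thm:EKT}
Every graph $G$ of minimum degree $d$ has $\ch_a(G)=\Omega(\log d)$. If $G$ is bipartite, then also $\ch_{\sep}(G)=\Omega(\log d)$.\qed
\end{theorem}
\noindent
Their proof draws the lists of the two sides from two nearly disjoint set systems, due to F\"uredi, Kostochka and Kumbhat~\cite{FKK14}. As in~\cite{Alo00}, the lists are exposed in stages: a small set of vertices has few colourings, and random lists on a much larger set defeat all of them. Esperet, Kang and Thomass\'e conjectured that $\ch_{\sep}(G)$ tends to infinity with $d$ for all graphs, and Kwan, Letzter, Sudakov and Tran~\cite{KLST20} confirmed this.

For $r\ge3$, even choosability need not grow with the degree unless some condition such as linearity is imposed. For linear $r$-graphs of average degree $d$, Alon and Kostochka~\cite{AlKo11} showed that it does grow, following results for $r=3$ in~\cite{HaPe09,HaVe10}. Saxton and Thomason~\cite{SaTh15} obtained the correct order $\Omega(\log d)$; see~\cite{MeTh17,Yan26} for the leading constant. Separation choosability is understood for balanced complete multipartite hypergraphs~\cite{FKK14}, but the following question has remained open.

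\begin{problem}[Casselgren and Eriksson~{\cite[Problem~2.11]{CaEr26}}]\label{prob:CE}
Must $\ch_{\sep}(H)$ and $\ch_a(H)$ grow with the average degree of a linear $r$-graph $H$?
\end{problem}

Our first result carries Theorem~\ref{thm:EKT} over to hypergraphs.

\begin{theorem}\label{thm:partite}
For every $r\ge2$ there is $C>0$ such that every linear $r$-partite $r$-graph $H$ of average degree $d$ has $\ch_{\sep}(H)\ge C\log d$.
\end{theorem}

\begin{corollary}\label{cor:adapt}
For every $r\ge2$ there is $C>0$ such that every linear $r$-graph $H$ of average degree $d$ has $\ch_a(H)\ge C\log d$.
\end{corollary}
\noindent
Both bounds have the best possible order, and the corollary answers one half of Problem~\ref{prob:CE}. The case of graphs suggests that partiteness should be unnecessary in Theorem~\ref{thm:partite}. In fact the other half of the problem has a negative answer.

\begin{theorem}\label{thm:bounded}
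For all $r\ge3$ and all $d$ there is a linear $r$-graph $H$ of minimum degree at least $d$ with $\ch_{\sep}(H)\le22$.
\end{theorem}
\noindent
Together with Corollary~\ref{cor:adapt}, this shows that $\ch_a-\ch_{\sep}$ is unbounded on $r$-graphs for every $r\ge3$. That answers \cite[Problem~2.10]{CaEr26} in those uniformities.

The hypergraphs in Theorem~\ref{thm:bounded} are very irregular, so one may hope to recover growth by bounding the maximum degree. Whether this works depends on $r$.

\begin{theorem}\label{thm:regular}\leavevmode
\begin{enumerate}
\item[(i)] Let $r\in\{3,4\}$. For all $k$ and $\Lambda$ there is $d_0$ such that $\ch_{\sep}(H)>k$ for every linear $r$-graph $H$ of average degree $d\ge d_0$ and maximum degree at most $\Lambda d$.
\item[(ii)] Let $r\ge4$. There are linear $r$-graphs $H$ of arbitrarily large average degree $d$ and maximum degree at most $2d$ such that $\ch_{\sep}(H)\le9$ if $r\ge5$, and $\ch_{\sep}(H)=O(\log\log d)$ if $r=4$.
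\end{enumerate}
\end{theorem}
\noindent
Informally, the threshold arises as follows. In a random-like hypergraph, separation confines each colour to about a $1/\sqrt d$ fraction of the vertices. A set this small can meet many edges in three vertices, but few in four. For $r\ge5$, each edge at risk therefore has two vertices that lie in few other such edges of its colour, and it is easy to give these two different colours.

Section~\ref{sec:partite} treats partite hypergraphs, and Theorems~\ref{thm:bounded} and~\ref{thm:regular} are proved in Sections~\ref{sec:bounded} and~\ref{sec:regular}. Both of our lower bounds rest on the staged exposure of separated lists from~\cite{EKT19}. Logarithms are natural. We often use the Chernoff bound $\Pr(X<\mu/2)\le e^{-\mu/8}$ for a sum $X$ of independent indicators with $\Exp X\ge\mu$.

\section{Separation choosability of partite hypergraphs}\label{sec:partite}

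\subsection{Proof of Theorem~\ref{thm:partite}}

The following families take the place of the nearly disjoint set systems of~\cite{FKK14}.

\begin{lemma}\label{lem:lines}
Let $k\ge2$, $0<\eta<1$ and $q\ge4k/\eta$. There are families $\mathcal F_1,\dots,\mathcal F_r$ of $k$-subsets of $[q]^r$ such that members of different families share at most one element, and the following holds. For every $i$ and every $K\subseteq[q]^r$ with $|K|\ge\eta q^r$, a uniformly random member of $\mathcal F_i$ is contained in $K$ with probability at least $(\eta/4)^{k+1}$.
\end{lemma}
\begin{proof}
Let $\mathcal F_i$ consist of the $k$-subsets of the axis-parallel lines in direction $i$. Lines in different directions meet at most once. At least an $\eta/2$ fraction of the lines in direction $i$ have at least $\eta q/2$ points in $K$. A random $k$-subset of such a line lies in $K$ with probability at least $((\eta q/2-k)/q)^k\ge(\eta/4)^k$.
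\end{proof}

Next we select the small set of vertices whose colours are exposed first. For this we use a version of the online container algorithm of Saxton and Thomason~\cite{SaTh15}, and we include the details.

Put $\zeta=(2r)^{-r}/4$ and let $0<\tau<1$. Let $G$ be a linear $r$-graph on $[n]$ with $m$ edges, in which every degree $d(v)$ is at least $\tau^{-r}$. Order the vertices of each edge increasingly. Given a set $T$ of vertex--colour pairs and a colour $c$, the {\em scan} for $c$ builds edge sets $P_1,\dots,P_r$. These are initially empty, and $P_0=E(G)$. Let $d_j(u)$ count the edges of $P_j$ that contain $u$ in a position after the $j$th. Call $u$ {\em $j$-saturated} if $d_j(u)\ge\tau^jd(u)$.

The scan visits $v=1,\dots,n$ in turn. For $j\in[r]$, let $F_j(v)$ be the set of edges of $P_{j-1}$ whose $j$th vertex is $v$ and none of whose later vertices is currently $j$-saturated. Call $v$ {\em $c$-critical} if
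\[
|F_j(v)|\ge\zeta\tau^{j-1}d(v)\qquad\text{for some }j\in[r].
\]
If $v$ is $c$-critical and $(v,c)\in T$, we add $F_j(v)$ to $P_j$ for every such $j$, and we {\em record} $(v,c)$.

Let $K_T(v)$ be the set of colours $c$ for which $v$ is $c$-critical. It depends only on the pairs in $T$ whose vertex precedes $v$. It does not change if $T$ is replaced by the set of recorded pairs.

\begin{lemma}\label{lem:scan}
Let $T=\{(v,\varphi(v)):v\in[n]\}$ for a proper colouring $\varphi$ of $G$. For each colour $c$, the $c$-critical vertices have total degree greater than $\zeta m$, and the vertices recorded with $c$ have total degree at most $2r^2\tau m/\zeta$.
\end{lemma}
\begin{proof}
The first $j$ vertices of any edge of $P_j$ have colour $c$, so $P_r$ stays empty. By linearity, a step of the scan raises $d_j(u)$ by at most $1$, and it does so only if $u$ is not $j$-saturated. Hence $d_j(u)\le2\tau^jd(u)$, and so $|P_j|\le2r\tau^jm$ for $j<r$. A recorded vertex $v$ adds at least $\zeta\tau^{j-1}d(v)$ edges to $P_j$ for some $j<r$. This gives the second assertion.

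Suppose that the critical vertices have total degree at most $\zeta m$. An edge of $P_{j-1}$ either has a $j$-saturated vertex after position $j$, or belongs to $F_j(v)$ for its $j$th vertex $v$. The number of edges of the first kind is at most
\[
\sum_{u\ j\text{-saturated}}d_{j-1}(u)\le\frac2\tau\sum_ud_j(u)\le\frac{2r}\tau|P_j|.
\]
For the second kind, we have $|F_j(v)|<\zeta\tau^{j-1}d(v)$ if $v$ is not critical, and $|F_j(v)|\le2\tau^{j-1}d(v)$ always. So there are at most $(r+2)\zeta\tau^{j-1}m$ such edges. Thus $x_j=|P_j|/(\tau^jm)$ satisfies $x_{j-1}\le2r(x_j+\zeta)$. Since $x_0=1$ and $x_r=0$, we get $1\le2(2r)^r\zeta=1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
We may take $d$ large. Let $G$ be a subhypergraph of $H$ of minimum degree at least $d/r$. Say it has $m$ edges and vertex set $[n]$, with $d(1)\ge\dots\ge d(n)$. Put
\[
\eta=\frac\zeta{4r},\quad \tau=d^{-1/(2r)},\quad M=d^{1/(4r)},\quad k=\lfloor C\log d\rfloor,\quad q=\lceil4k/\eta\rceil,\quad t=q^r,
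\]
where $C$ is so small that $\sigma=(\eta/4)^{k+1}\ge d^{-1/(8r)}$. Give each vertex in the $i$th part of $H$ an independent random list from $\mathcal F_i$. The resulting assignment $L$ has maximum separation.

Consider an integer $u$ with $\sqrt d<u\le n$ and a set $T\subseteq[u]\times[q]^r$ with $|T|<u/M$. Call $(u,T)$ {\em eligible} if at least $\eta u$ vertices $v\le u$ have $|K_T(v)|\ge\eta t$. For such a pair, Lemma~\ref{lem:lines} shows that
\begin{equation}\label{eqn:trapped}
|\{v\le u:L(v)\subseteq K_T(v)\}|\ge\sigma\eta u/2>u/M
\end{equation}
with probability at least $1-e^{-\sigma\eta u/8}$. For each $u$ there are at most $(eMt)^{u/M}\le e^{\sigma\eta u/16}$ sets $T$. Since $\sum_{u>\sqrt d}e^{-\sigma\eta u/16}<1$, we can fix $L$ so that~\eqref{eqn:trapped} holds for all eligible pairs.

Suppose that $\varphi$ is a proper $L$-colouring, and run the scans for $\varphi$. Let $f(v)$ be the fraction of the $t$ colours for which $v$ is critical. Let $g(v)$ be $1$ if $v$ is recorded and $0$ otherwise. By Lemma~\ref{lem:scan},
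\[
\sum_vd(v)f(v)>4\eta rm\qquad\text{and}\qquad M\sum_vd(v)g(v)\le\eta rm.
\]
Linearity gives $d(v)\le n\le r^2m/d$, so the vertices $v\le\sqrt d$ have total degree at most $\eta rm$. As $\sum_vd(v)=rm$, it follows that
\[
\sum_vd(v)\bigl(f(v)-Mg(v)-2\eta-\mathbf 1_{v\le\sqrt d}\bigr)>0.
\]
The degrees are non-increasing. So, by partial summation, the bracketed terms have a positive sum over some initial segment $[u]$. This forces $u>\sqrt d$, as well as $\sum_{v\le u}f(v)>2\eta u$ and $\sum_{v\le u}g(v)<u/M$.

Let $T$ be the set of recorded pairs with vertex in $[u]$. Then $(u,T)$ is eligible. But every $v\le u$ with $L(v)\subseteq K_T(v)$ is $\varphi(v)$-critical, and is therefore recorded. This contradicts~\eqref{eqn:trapped}.
\end{proof}

\subsection{Adaptable choosability}

Given lists with maximum separation, label each edge by the colour common to all its lists, if there is one. A colouring that respects these labels is proper. This is the reason that $\ch_a\ge\ch_{\sep}$, as observed in~\cite{EKT19,CaEr26}.

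\begin{proof}[Proof of Corollary~\ref{cor:adapt}]
A random partition yields a spanning $r$-partite subhypergraph $H'$ with at least an $r!/r^r$ fraction of the edges. Then $\ch_a(H)\ge\ch_a(H')\ge\ch_{\sep}(H')$, and Theorem~\ref{thm:partite} applies.
\end{proof}

Sharpness follows from a standard example, cf.~\cite{MeTh17}. For a prime $p\ge r$, the edges $\{(i,a+bi):i\in[r]\}$ with $a,b\in\mathbb F_p$ form a $p$-regular linear $r$-partite $r$-graph on $rp$ vertices. Forbidding each colour on a random part shows that its choosability is at most $\log_r(rp)+1$.

\section{Bounded separation choosability}\label{sec:bounded}

We use Hall's theorem in the following form. Suppose that each item may be charged to certain resources, and that each resource has an integer capacity. All items can be charged if, for every set of resources, the number of items that may be charged only within the set is at most its total capacity. We also need the following result.

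\begin{theorem}[Haxell~\cite{Hax01}]\label{thm:Haxell}
If the vertices of a graph of maximum degree at most $D$ are partitioned into classes of size at least $2D$, then some stable set meets every class.\qed
\end{theorem}
\noindent
We apply it to graphs on the pairs $(v,c)$ with $c\in L(v)$, with one class for each vertex $v$.

The next lemma is the main way in which we exploit separation.

\begin{lemma}\label{lem:thin}
Let $1\le a\le n$. Consider $n$ lists such that any two colours appear together in at most $a$ of them. One can delete at most one colour from each list so that every colour remains in at most $2\sqrt{an}$ lists.
\end{lemma}
\begin{proof}
Call a colour {\em big} if it is in more than $2\sqrt{an}$ lists. Any $q=\lceil\sqrt{n/a}\rceil$ big colours would meet more than $q(2\sqrt{an}-aq/2)\ge n$ lists. So there are fewer than $\sqrt{n/a}$ big colours. From each list with exactly one big colour, delete that colour. A big colour now occurs only alongside another big colour, and hence in at most $a\sqrt{n/a}$ lists.
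\end{proof}

To move between uniformities, let $H$ be a linear $r$-graph and $D$ a positive integer. Take $D$ disjoint copies of $H$. For each edge $e$ of $H$, add one new vertex to all $D$ copies of $e$. The result is a linear $(r+1)$-graph $H^{+D}$ whose new vertices have degree $D$. Colouring each copy properly shows that
\begin{equation}\label{eqn:lift}
\ch_{\sep}(H^{+D})\le\ch_{\sep}(H).
\end{equation}
So it suffices to prove Theorem~\ref{thm:bounded} for $r=3$.

\subsection{The construction}

Fix $d$ and let $m$ be large. Take disjoint sets $W_1,\dots,W_d$ of size $m$, with union $W$, and a further set $Z$ of size $N=\binom m2$. By a {\em pair} we mean two vertices of the same $W_i$. Let $\pi$ map the pairs of each $W_i$ bijectively onto $Z$. The edges of $H$ are the triples $\{x,y,\pi(xy)\}$. Then $H$ is linear, vertices of $Z$ have degree $d$, and vertices of $W$ have degree $m-1$. Moreover, any two vertices of the same $W_i$ are adjacent.

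For a set $\Gamma$ of pairs, define
\[
\exc(\Gamma)=\sum_{z\in Z}\max\{|\Gamma\cap\pi^{-1}(z)|-4,\,0\}.
\]
Thus, for every $Z'\subseteq Z$, at most $4|Z'|+\exc(\Gamma)$ pairs of $\Gamma$ are mapped into $Z'$. Call a subset of $W$ {\em small} if it has at most $2d\sqrt m$ elements.

\begin{lemma}\label{lem:excess}
For large $m$ one can choose $\pi$ with the following properties.
\begin{enumerate}
\item[(a)] If $X$ is small and $\Gamma$ is the set of pairs meeting $X$, then $\exc(\Gamma)\le3|X|$.
\item[(b)] If $X_1,\dots,X_h$ are small sets of total size $T\le22dm$, and $\Gamma$ is the set of pairs contained in at least one of them, then $\exc(\Gamma)\le3T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $d$ bijections independently and uniformly. In both cases $|\Gamma|/N\le Bm^{-1/2}$ for some $B=B(d)\ge1$.

Suppose that $\exc(\Gamma)\ge s\ge1$. Then for some $j\in[s]$ there are $j$ vertices $z\in Z$ and sets $I_z\subseteq[d]$, of total size $s+4j$, such that the preimage of $z$ in $W_i$ belongs to $\Gamma$ whenever $i\in I_z$. For given vertices and sets, this has probability at most $(|\Gamma|/N)^{s+4j}$. Since $N\le m^2$,
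\[
\Pr(\exc(\Gamma)\ge s)\le\sum_{j=1}^s(2^dN)^j(Bm^{-1/2})^{s+4j}\le(B'm^{-1/2})^s
\]
for some $B'=B'(d)$. There are at most $(2dm)^T$ sequences of non-empty subsets of $W$ with total size $T$. So the probability that (a) or (b) fails is at most $2\sum_{T\ge1}(2dB'^3m^{-1/2})^T$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

Let $\pi$ be as in Lemma~\ref{lem:excess}, and let $L$ be a $22$-list-assignment of $H$ with maximum separation. Two colours appear together in at most one list on $W_i$. Apply Lemma~\ref{lem:thin} to each $W_i$. The lists on $W$ now have size at least $21$, and for every colour $c$ the set $X_c$ of vertices of $W$ whose list contains $c$ is small.

Call an edge a {\em $c$-edge} if all three of its lists contain $c$. An edge is a $c$-edge for at most one $c$, and only such edges can become monochromatic. We deal with them in two rounds of charging.

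First fix $c$. The items are the incidences $(e,x)$, where $e$ is a $c$-edge and $x\in e\cap W$. Such an item may be charged to $x$, with capacity $6$, or to the vertex of $e$ in $Z$, with capacity $8$. Let $X\subseteq X_c$ and $Z'\subseteq Z$. By Lemma~\ref{lem:excess}(a), at most $2(3|X|+4|Z'|)$ items may be charged only within $X\cup Z'$. So all items can be charged. Call a $c$-edge {\em light} if both its items are charged to $W$, and {\em heavy} otherwise. Each $x\in W$ lies in at most $6$ light $c$-edges, and each $z\in Z$ lies in at most $8$ heavy $c$-edges.

In the second round, the items are the heavy edges of all colours. A heavy $c$-edge $\{x,y,z\}$, with $z\in Z$, may be charged to $(x,c)$ or $(y,c)$, each with capacity $3$, or to $z$, with capacity $4$. Let $Q$ be a set of resources of the form $(x,c)$ with $x\in X_c$, and let $Z'\subseteq Z$. Apply Lemma~\ref{lem:excess}(b) to the sets $\{x:(x,c)\in Q\}$. It shows that at most $3|Q|+4|Z'|$ items may be charged only within $Q\cup Z'$. So again all items can be charged.

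Delete from $L(z)$ the colours of the heavy edges charged to $z$. At least $18$ colours remain. Now define a graph on the remaining vertex--colour pairs.
\begin{itemize}
\item For each light $c$-edge $\{x,y,z\}$, join $(x,c)$ to $(y,c)$.
\item For each heavy $c$-edge $\{x,y,z\}$ charged to $(x,c)$, join $(x,c)$ to $(z,c)$ if the latter remains.
\end{itemize}
A pair $(x,c)$ with $x\in W$ has degree at most $6+3$, and a pair $(z,c)$ with $z\in Z$ has degree at most $8$. Theorem~\ref{thm:Haxell} with $D=9$ gives an $L$-colouring that uses no two joined pairs. It makes no light or heavy edge monochromatic, so it is proper.\qed

\section{Nearly regular hypergraphs}\label{sec:regular}

\subsection{Proof of Theorem~\ref{thm:regular}(i)}

If a $3$-graph $H$ has average degree $d$ and maximum degree $\Delta$, then $H^{+\Delta}$ has average degree $4\Delta d/(3\Delta+d)\ge d$ and maximum degree $\Delta$. By~\eqref{eqn:lift}, it is therefore enough to treat $r=4$.

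We expose lists in four stages, on sets of rapidly increasing size. The following lemma is used at each of the last three.

\begin{lemma}\label{lem:trap}
For all $k$, $C$ and $\eta>0$ there are $\gamma>0$ and $N_0$ such that the following holds for $N\ge N_0$. Let the elements $v$ of a finite set $V$ have disjoint sets $O_v$ of options, with $\sum_v|O_v|^2\le CN^2|V|$. Let at least $\eta N|V|$ of the options be called good. Keep each option independently with probability $1/N$. Then, with probability at least $1-e^{-\gamma|V|}$, at least $\gamma|V|$ elements keep exactly $k$ options, all of them good.
\end{lemma}
\begin{proof}
Put $M=4C/\eta$. The elements with more than $MN$ options hold at most $\eta N|V|/4$ options in total. The elements with fewer than $\eta N/4$ good options hold at most $\eta N|V|/4$ good options in total. So at least $\eta|V|/(2M)$ elements are of neither kind. For $N\ge\max\{2,4k/\eta\}$, each of these succeeds independently with probability at least $(\eta/(4k))^ke^{-2M}$. Now apply the Chernoff bound.
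\end{proof}

Fix $k\ge2$ and $\Lambda$. Let $H$ be a linear $4$-graph of maximum degree $\Delta$ and average degree at least $\Delta/\Lambda$. In this subsection, the constants in $O$, $\Omega$ and $\Theta$ depend only on $k$ and $\Lambda$.

We choose parameters $p_3,K,p_2,p_1,S$ in this order, with $K$ an integer. The quantities
\[
p_3,\qquad \frac1{Kp_3},\qquad \frac{Kp_2}{p_3},\qquad \frac{p_1}{p_2}
\]
are sufficiently small in terms of $k$ and $\Lambda$, and $S$ is sufficiently large in terms of everything before it. Then we let $\Delta\to\infty$. The notation $o(\cdot)$ and the phrase ``with high probability'' refer to this limit. The constants in $O^*$ may depend on all the parameters.

\paragraph{Preparation.}
There is a $4$-partite subhypergraph $H'$ of minimum degree at least $\delta\Delta$, where $\delta=1/(50\Lambda)$. Its parts $V_1,\dots,V_4$ all have size $\Theta(\nu)$, where $\nu=|E(H')|/\Delta\to\infty$.

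Independently, put each vertex of $V_1$ into at most one of $A_1,\dots,A_K$, with probability $p_1$ for each. Form $B_1,\dots,B_K\subseteq V_2$ in the same way with probability $p_2$. Form $Y\subseteq V_3$ with probability $p_3$, and let $Z=V_4$.

For a vertex $v$ and $i\in[K]$, consider the number of edges of $H'$ at $v$ whose other vertices lie in $A_i\cup B_i\cup Y\cup Z$. By linearity this number is binomial. Call $v$ {\em atypical} if, for some $i$, it differs from its mean by more than a factor of $2$. This has probability exponentially small in $\Delta$. Remove from $Y$ every vertex that lies in an edge of $H'$ containing an atypical vertex. With high probability only $o(\nu)$ vertices are removed, so we can fix an outcome with
\[
|A_i|=\Theta(p_1\nu),\qquad |B_i|=\Theta(p_2\nu),\qquad |Y|=\Theta(p_3\nu),\qquad |Z|=\Theta(\nu).
\]

Let $D=\lfloor\delta p_1p_2\Delta/2\rfloor$. For each $i$, form a set $E_i$ of edges of $H'$ inside $A_i\cup B_i\cup Y\cup Z$ by taking exactly $D$ such edges at each $y\in Y$. Write $d_i$ for degrees in $E_i$. Since these edges contain no atypical vertex,
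\begin{equation}\label{eqn:degrees}
d_i(v)=O(|E_i|/|U|)\qquad\text{for }v\in U\text{ and }U\in\{A_i,B_i,Z\}.
\end{equation}
Put $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$. We denote the vertices of $e\in E_i$ in $A$, $B$ and $Y$ by $a(e)$, $b(e)$ and $y(e)$.

\paragraph{The random lists.}
Set
\[
t=\lceil S\sqrt\Delta\rceil,\qquad \mu=D/t^2,\qquad N=t\mu^K,\qquad R=K|Y|/|Z|=\Theta(Kp_3).
\]
Note that $\mu$ tends to a positive constant. A {\em fan} is a tuple $F=(c,e_1,\dots,e_K)$, where $c\in[t]$ is its {\em colour} and the edges $e_i\in E_i$ all contain one vertex $y\in Y$, its {\em centre}. By linearity, a fan has $3K+1$ vertices. All the following choices are made independently.
\begin{enumerate}
\item Each vertex of $A$ receives each colour of $[t]$ with probability $1/t$.
\item Each vertex of $B$ does the same. An edge $e$ is {\em $c$-live} if $a(e)$ and $b(e)$ both received $c$. A fan of colour $c$ is {\em live} if all its edges are $c$-live.
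\item Each live fan is {\em selected} with probability $1/N$.
\item Each $z\in Z$ {\em keeps} each selected fan containing it with probability $1/R$.
\end{enumerate}

Let $n_i(y,c)$ be the number of $c$-live edges of $E_i$ at $y$. It is binomial with mean $\mu$. A given fan is selected with probability $1/(tD^K)$. So the expected number of selected fans of colour $c$ through a given edge is $1/(tD)$, and through a given vertex it is at most $\Delta/(tD)$.

Let $U_c$ consist of the vertices of $A\cup B$ that received $c$, together with the vertices of $Y\cup Z$ that lie in a selected fan of colour $c$. Different colours behave independently of each other. We first show that the sets $U_c$ have small correlations.

\begin{lemma}\label{lem:corr}
There is a constant $C_*$, independent of $S$, such that the following hold for large $\Delta$.
\begin{enumerate}
\item[(a)] Condition on a fan $F$ of colour $c$ being selected. Then $\Pr(v\in U_c)\le C_*/t$ for every $v$ outside $F$. For every $v\in Y\cup Z$, the expected number of other selected fans of colour $c$ containing $v$ is $o(1)$.
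\item[(b)] $\Pr(u,v\in U_c)\le C_*/t^2$ for all $u\ne v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first assertion is clear for $v\in A\cup B$, so let $v\in Y\cup Z$. Let $y$ be the centre of $F$. We count the other selected fans of colour $c$ through $v$.

Those with centre $y$ contribute at most $(\mu+1)^K/N=O^*(1/t)$ in expectation. If $v$ is outside $F$, they must use the unique edge through $v$ and $y$. That edge is $c$-live with probability $1/t^2$, so the contribution is then $O^*(1/t^3)$.

Now consider centres $y'\ne y$. An edge through $y'$ is $c$-live with conditional probability $1/t$ if it meets $F$ in $A\cup B$, and $1/t^2$ otherwise; by linearity it cannot meet $F$ in both $A$ and $B$. Hence $n_j(y',c)$ has conditional mean at most $\mu+2/t$, and these variables are independent for different $j$. At most $2K$ edges through $v$ meet $F$ in $A\cup B$. So the contribution is at most
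\[
\Bigl(\frac\Delta{t^2}+\frac{2K}t\Bigr)\frac{(\mu+2/t)^{K-1}}N=(1+o(1))\frac\Delta{tD}.
\]
As $\Delta/D$ does not depend on $S$, this proves (a).

(b) This is clear if $u,v\in A\cup B$, so suppose that $u\in Y\cup Z$. We sum over the fans $F$ of colour $c$ containing $u$. By (a), those avoiding $v$ contribute at most $(\Delta/(tD))(C_*/t)$. A fan containing both vertices uses either the unique edge through both, or one of at most $\Delta$ pairs of edges $e\ni u$ and $e'\ni v$ with $y(e)=y(e')$. Such fans contribute at most $1/(tD)+\Delta/(tD^2)=o(1/t^2)$. Enlarging $C_*$ completes the proof.
\end{proof}

Call a vertex {\em full} if it is in $A\cup B$ and received exactly $k$ colours, or is in $Y$ and is the centre of exactly $k$ selected fans, or is in $Z$ and keeps exactly $k$ fans. A {\em choice function} $\varphi$ picks one of these $k$ colours or fans at each full vertex of $A\cup B\cup Y$.

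An edge $e$ of a fan of colour $c$ is {\em active} if $\varphi(a(e))=\varphi(b(e))=c$. A fan {\em threatens} $z$ if it is picked by its centre and $z$ lies in one of its active edges. A full vertex $z\in Z$ is {\em doomed} if all $k$ fans that it keeps threaten it.

\begin{lemma}\label{lem:doomed}
With probability at least $0.8-o(1)$, every choice function dooms $\Omega(|Z|)$ vertices.
\end{lemma}
\begin{proof}
We proceed from $A$ to $B$, then to $Y$, and finally to $Z$.

\smallskip\noindent{\em From $A$ to $B$.}
Fix $i\in[K]$. We claim that with high probability, for every choice function, $\Omega(N|Y|)$ live fans have an active $i$th edge.

Put $\omega(y,c)=\prod_{j\ne i}(n_j(y,c)/\mu)$. A $c$-live edge of $E_i$ at $y$ lies in exactly $\mu^{K-1}\omega(y,c)$ live fans of colour $c$. The variables $\omega(y,c)$ are independent of the colours received in $A_i\cup B_i$. They have mean $1$ and variance $O^*(1)$. For $y\ne y'$, linearity gives
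\[
\mu^2\le\Exp\bigl(n_j(y,c)n_j(y',c)\bigr)\le\mu^2+2D/t^3,
\]
so $\omega(y,c)$ and $\omega(y',c)$ have covariance $o(1)$. For $a\in A_i$ and $b\in B_i$ define
\[
f(a,c)=\sum_{e\in E_i:\ a\in e}\omega(y(e),c),\qquad
g(b,c)=\sum_{e\in E_i:\ b\in e,\ a(e)\in U_c}\omega(y(e),c).
\]
The edges in either sum have distinct vertices $y(e)$, and those in the second have distinct vertices $a(e)$. The variances are therefore $O^*(\Delta)+o(\Delta^2)$ and $O^*(\Delta/t)+o(\Delta^2/t^2)$, respectively. Hence
\[
\Exp|f(a,c)-d_i(a)|=o(\Delta),\qquad \Exp|g(b,c)-d_i(b)/t|=o(\Delta/t).
\]

By~\eqref{eqn:degrees}, there is $h=\Theta(|E_i|/(t|B_i|))$ with $d_i(b)/t\le h$ for all $b\in B_i$. Markov's inequality shows that, with high probability,
\begin{equation}\label{eqn:errors}
\sum_{a,c:\ a\in U_c}|f(a,c)-d_i(a)|+\sum_{b,c}\max\{g(b,c)-h,0\}=o(|E_i|).
\end{equation}
Each $a\in A_i$ is full independently with probability $\Omega(1)$. So by~\eqref{eqn:degrees} and Chebyshev's inequality, with high probability the full vertices of $A_i$ have total $E_i$-degree $\Omega(|E_i|)$. Expose the colours received outside $B_i$, and assume these two events.

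Given $\varphi$ on $A_i$, let $g_\varphi(b,c)$ be the part of the sum $g(b,c)$ coming from edges with $\varphi(a(e))=c$. Then $\sum_{b,c}g_\varphi(b,c)=\sum_{a\text{ full}}f(a,\varphi(a))$. By~\eqref{eqn:errors},
\[
\sum_{b,c}\min\{g_\varphi(b,c),h\}=\Omega(|E_i|)=\Omega(ht|B_i|).
\]
So there are $\Omega(t|B_i|)$ pairs $(b,c)$ with $g_\varphi(b,c)=\Omega(h)$; call them good.

Apply Lemma~\ref{lem:trap} to $B_i$, with the $t$ colours as options. There are at most $k^{|A_i|}$ choices of $\varphi$ on $A_i$, and $p_1/p_2$ is small. So with high probability, for every $\varphi$, there are $\Omega(|B_i|)$ full vertices $b$ all of whose colours are good. Whichever colour such a vertex picks, it lies in the active $i$th edge of $\Omega(h\mu^{K-1})$ live fans. Since $h\mu^{K-1}|B_i|=\Theta(D|Y|\mu^{K-1}/t)=\Theta(N|Y|)$, the claim follows.

\smallskip\noindent{\em From $B$ to $Y$.}
The number of live fans at $y$ is $\sum_c\prod_in_i(y,c)$. It has mean $N$ and variance $O^*(t)=o(N^2)$. So with probability at least $0.9$, the squares of these numbers sum to $O(N^2|Y|)$. In that case there are $O(N|Y|)$ live fans in all.

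Assume this, and assume the claim for every $i$. For each $\varphi$ on $A\cup B$, the live fans then have $\Omega(KN|Y|)$ active edges in total. Hence $\Omega(N|Y|)$ live fans have $\Omega(K)$ active edges each; call these good.

Apply Lemma~\ref{lem:trap} to $Y$, with the live fans as options. There are at most $k^{|A|+|B|}$ choices of $\varphi$, and $Kp_2/p_3$ is small. So with high probability, for every $\varphi$, there are $\Omega(|Y|)$ full vertices $y$ all of whose selected fans are good. Whichever fans they pick, we obtain $\Omega(K|Y|)=\Omega(R|Z|)$ pairs $(z,F)$ in which $F$ threatens $z$.

\smallskip\noindent{\em From $Y$ to $Z$.}
Let $T_z$ count the selected fans containing $z$. By~\eqref{eqn:degrees}, $\Exp T_z=\sum_id_i(z)/D=O(R)$. Independence of the colours and Lemma~\ref{lem:corr}(a) give
\[
\Exp T_z^2\le(\Exp T_z)^2+(1+o(1))\Exp T_z=O(R^2).
\]
Thus $\sum_zT_z^2=O(R^2|Z|)$ with probability at least $0.9$.

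Apply Lemma~\ref{lem:trap} to $Z$, with $R$ in the role of $N$. The options at $z$ are the pairs $(z,F)$ with $F$ a selected fan containing $z$, and an option is good if $F$ threatens $z$. The lemma applies because $Kp_3$ is large. There are $k^{O(p_3\nu)}$ choice functions and $p_3$ is small, so a union bound finishes the proof.
\end{proof}

It remains to enforce separation. Call $v$ {\em bad} in either of two cases:
\begin{itemize}
\item some vertex $u$ adjacent to $v$ in $H$ lies together with $v$ in two of the sets $U_c$;
\item $v\in Y\cup Z$, and $v$ lies in two selected fans of the same colour.
\end{itemize}

Condition on a fan $F$ of colour $c$ being selected, and let $v$ be a vertex of $F$. We use Lemma~\ref{lem:corr} and independence of the colours. A neighbour $u$ outside $F$ shares two of the sets with $v$ with probability at most $2C_*^2/t^2$: either both colours differ from $c$, or one of them equals $c$. A neighbour inside $F$ does so with probability $O^*(1/t)$. The second case has probability $o(1)$, by Lemma~\ref{lem:corr}(a). As $v$ has at most $3\Delta$ neighbours, it is bad with conditional probability at most $6C_*^2/S^2+o(1)$.

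The expected number of selected fans is $|Y|$. So the expected number of vertices of $Z$ that lie in a selected fan with a bad vertex is at most
\[
K(3K+1)\bigl(6C_*^2/S^2+o(1)\bigr)|Y|.
\]
Since $S$ is large, Markov's inequality and Lemma~\ref{lem:doomed} give an outcome with the following property. Every choice function dooms some vertex $z$ such that no selected fan containing $z$ has a bad vertex.

Give each full vertex that is not bad the $k$ colours it received, or the colours of its $k$ fans. These colours are distinct. Give every other vertex of $H$ its own $k$ new colours. This assignment has maximum separation.

Any colouring from these lists determines a choice at each full vertex of $A\cup B\cup Y$ that is not bad. Extend it arbitrarily to a choice function, and take $z$ as above. The colour $c$ of $z$ is the colour of a fan that threatens $z$ and has no bad vertex. The edge of that fan through $z$ has all four vertices coloured $c$. Hence $\ch_{\sep}(H)>k$.\qed

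\subsection{Proof of Theorem~\ref{thm:regular}(ii)}

Fix $r\ge4$ and let $n\to\infty$. Sample $M=\lceil n^{3/2}\rceil$ independent uniform $r$-subsets of $[n]$, one after another. Accept a set as an edge of $H$ if it shares at most one vertex with each edge accepted so far. Then $H$ is linear.

The expected number of rejections is $O(M^2/n^2)=o(M)$. With high probability, every vertex lies in at most $(1+o(1))r\sqrt n$ sampled sets. So with high probability the average degree $d$ is $(1+o(1))r\sqrt n$ and the maximum degree is at most $2d$. We claim that, with high probability, $H$ also has the following properties.
\begin{enumerate}
\item[(P1)] Every set of $a=\lceil2^{r+1}\sqrt n\log n\rceil$ vertices contains two adjacent vertices.
\item[(P2)] Every set $X$ with $|X|\le n^{3/4}\log n$ meets at most $2|X|$ edges in four or more vertices, and at most $|X|\log^3n$ edges in three or more vertices.
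\end{enumerate}

For (P1), fix an $a$-set. Suppose that it contains no adjacent pair so far, and that all current degrees are at most $2r\sqrt n$. Then at least $\binom a2(n/2)^{r-2}/(r-2)!$ sets would be accepted and meet it twice. The next sample is one of these with probability at least $2^{-r}a^2/n^2$. So the $a$-set survives all $M$ samples, with the degree bound holding throughout, with probability at most $\exp(-2^{-r}a^2/\sqrt n)\le n^{-2a}$. A union bound gives (P1).

For (P2), let $|X|=x=\xi n$, so that $\xi^2\sqrt n\le\log^2n$. There are at most $(e/\xi)^x$ such sets. The probability that at least $q$ samples meet $X$ in at least $j$ vertices is at most $\bigl(eM\binom rj\xi^j/q\bigr)^q$. For $j=4$ and $q=2x$, this is $(O(\xi\log^2n))^{2x}$. For $j=3$ and $q=x\log^3n$, it is $(O(1/\log n))^{x\log^3n}$. In both cases the union bound over all $X$ tends to $0$.

Fix such a hypergraph $H$, and let $L$ be a $k$-list-assignment with maximum separation. The vertices whose lists contain two given colours are pairwise non-adjacent. By (P1) and Lemma~\ref{lem:thin}, we may delete at most one colour per list so that each colour remains on at most $n^{3/4}\log n$ vertices. As before, a $c$-edge is an edge all of whose lists contain $c$.

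Fix $c$. By (P2) and Hall's theorem, each $c$-edge $e$ can be charged to a vertex $u_e\in e$, with capacity $2$. It can then be charged to a second vertex $w_e\in e\setminus\{u_e\}$. The capacity for this second charge is $2$ if $r\ge5$, and $\lceil\log^3n\rceil$ if $r=4$. Draw an arc from $(u_e,c)$ to $(w_e,c)$. A colouring is proper if it never uses both ends of an arc.

If $r\ge5$, the arcs form a graph of maximum degree at most $4$. By Theorem~\ref{thm:Haxell}, $k=9$ suffices.

If $r=4$, we argue as for cooperative colourings of forests~\cite{ABCHJ20}. Mark each vertex--colour pair independently with probability $1/2$. Call a pair {\em safe} if it is marked and none of its at most two out-neighbours is marked. Arcs stay within one colour, so a vertex has no safe pair with probability at most $(7/8)^{k-1}$. Each such event is mutually independent of all but $O(k\log^3n)$ of the others. By the Lov\'asz local lemma, for some $k=O(\log\log n)$ there is an outcome in which every vertex has a safe pair. Colouring by safe pairs is proper.\qed

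\section{Conclusion}

Problem~\ref{prob:CE} is now settled, but some quantitative questions remain. Theorem~\ref{thm:regular}(i) is qualitative, and we have not determined the rate of growth. The examples above show that it is at most $O(\log d)$ for $r=3$ and at most $O(\log\log d)$ for $r=4$.

\begin{problem}
For $r\in\{3,4\}$, what is the order of the least separation choosability of a linear $r$-graph with average degree $d$ and maximum degree at most $2d$?
\end{problem}

We have not tried to optimise the constants $22$ and $9$. Finally, the gap between $\ch_a$ and $\ch_{\sep}$ in Theorem~\ref{thm:bounded} relies on pairs of vertices that are adjacent without forming an edge. Our method therefore leaves open the case $r=2$ of \cite[Problem~2.10]{CaEr26}.

\end{document}
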